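\documentclass[twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key-Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\NP}{{\rm NP}}
\newcommand{\Fil}{{\rm Fil}}
\def\bar{\overline}

\begin{document}

\title{Newton strata of hyperelliptic curves in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine, for almost every genus, all first slopes of hyperelliptic curves over $\bar\F_2$ of $2$-rank zero up to nearly twice the smallest one.

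Put $h=\lfloor\log_2(g+1)+1\rfloor$. Scholten and Zhu showed that the smallest first slope in genus $g$ is $1/h$. We prove that, for almost all $g$, a positive reduced fraction $w/L\leq(2-o(1))/h$ is a first slope if and only if $L\leq\sum_{i=1}^w\lfloor\log_2\frac{2g+1}{2i-1}\rfloor$.

More generally, in this range of slopes every polygon on or above the generic one occurs. On an explicit open set, its stratum has the expected codimension and the expected closure. For this statement the constant $2$ is optimal.

We also prove that every genus not of the form $2^m-1$ has a hyperelliptic curve over $\F_2$ of first slope greater than $3/(2h+8)$.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

All curves in this paper are smooth, projective and geometrically integral. We write $\NP(X)$ for the Newton polygon of the Jacobian of a curve $X$, and $\NP_1(X)$ for its first slope. Fix $g\geq3$, and put $d=2g+1$ and $h=\lfloor\log_2(g+1)+1\rfloor$. The hyperelliptic curves over $\bar\F_2$ of genus $g$ and $2$-rank zero are the curves
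\begin{equation}\label{E:curve}
X:\quad y^2-y=c_dx^d+c_{d-2}x^{d-2}+\cdots+c_1x,\qquad c_d\neq0.
\end{equation}

Scholten and Zhu~\cite[Theorem 1.1]{SZ1} proved that $\NP_1(X)\geq1/h$, and that equality holds when $c_{2^h-1}\neq0$. For $g=2^{h-1}-1$ this coefficient is the leading one, so no such curve is supersingular. In~\cite{SZ2} they found all the supersingular curves \eqref{E:curve} with $g\leq8$. Blache~\cite{Blache1} found the generic first vertex. For large $g$ he also treated the case $c_{2^h-1}=0$, reaching the first slopes $2/(2h-1)$ and $1/(h-1)$. See~\cite{Blache2} for analogues in odd characteristic. We extend the range from $1/(h-1)$ to about $2/h$, and we treat all the slopes in this range, not only the first.

Call a positive integer $r$ {\em admissible} for $g$ if
\begin{equation}\label{E:adm}
n:=\lfloor g/2^r\rfloor\geq1\qquad\mbox{and}\qquad d<(2^r-2)(2n+1).
\end{equation}
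This holds if $(h+3)/2\leq r\leq h-2$ and the binary digits of $g$ at $2^{r-1}$ and $2^{r-2}$ are both zero. Indeed, in that case $d<2^{r+1}n+2^{r-1}$ and $4n+2<2^{r-1}$. So for a fixed integer $C\geq 1$ and large $h$, all but a proportion at most $(3/4)^C$ of the genera with given $h$ have an admissible $r\leq h/2+2C$. In particular, almost all $g$ have an admissible $r\leq(1/2+o(1))h$.

Put
$$k_i=\left\lfloor\log_2\frac{2g+1}{2i-1}\right\rfloor,\qquad K_w=k_1+\cdots+k_w .$$
We shall see that $K_n=(r+1)n$. Let $\Gamma$ be the convex polygon through the points $(K_w,w)$, $0\leq w\leq n$. Let $\cP$ be the set of convex polygons with integral vertices that join $(0,0)$ to $(K_n,n)$ and lie on or above $\Gamma$. For $P\in\cP$ let $\Omega(P)$ be the set of lattice points on or above $\Gamma$ and strictly below $P$. Finally, consider the $n\times n$ matrix
$$A=\bigl(c_{2^rm-b}\bigr),\qquad m=n+1,\ldots,2n,\quad b=1,3,\ldots,2n-1 .$$
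Let $\cU\subset{\mathbb A}^{g+1}$ be the open set of equations \eqref{E:curve} with $\det A\neq0$.

\begin{theorem}\label{MT:1}
Let $r$ be admissible for $g$. For $P\in\cP$ let $\cU_P\subset\cU$ be the locus of curves whose Newton polygon begins with $P$.
\begin{enumerate}
\item[(I)] For every curve \eqref{E:curve}, $\NP(X)$ lies on or above $\Gamma$. It has a vertex at $(K_n,n)$ if and only if $\det A\neq0$.
\item[(II)] For every $P\in\cP$, the locus $\cU_P$ is non-empty and of pure codimension $|\Omega(P)|$.
\item[(III)] The closure of $\cU_P$ in $\cU$ is the union of the $\cU_{P'}$ with $P'$ on or above $P$.
\end{enumerate}
\end{theorem}

Parts (II) and (III) are a hyperelliptic analogue of Grothendieck's conjecture, which Oort~\cite{Oort} proved for $p$-divisible groups. They give the following complete list of first slopes up to $1/(r+1)$, with no condition on $\det A$.

\begin{theorem}\label{MT:2}
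Let $r$ be admissible for $g$. Let $w,L$ be coprime positive integers with $w/L\leq1/(r+1)$. There is a hyperelliptic curve of genus $g$ over $\bar\F_2$ with first slope $w/L$ if and only if
$$L\leq\sum_{i=1}^{w}\left\lfloor\log_2\frac{2g+1}{2i-1}\right\rfloor .$$
\end{theorem}

Theorems~\ref{MT:1} and~\ref{MT:2} are proved in Section~\ref{section3}. Note that $k_i\geq r+2$ for $i\leq n/4$. So every $w/L$ with $w\leq n/4$ and $r+1\leq L/w\leq r+2$ occurs. When $r=h/2+O(1)$, the number of different first slopes in genus $g$ is therefore at least a constant times $g$. For the same reason, the straight line $P\in\cP$ has $|\Omega(P)|\geq\frac12\lfloor n/4\rfloor^2$. This exceeds $g+1$ once $h/2-r$ is larger than an absolute constant. Thus (II) is false for such $r$, and the range of Theorem~\ref{MT:1} is optimal up to a bounded change in $r$.

Some hypothesis on $g$ is necessary, because for $g=2^{h-1}-1$ the first slope is always $1/h$. Our last theorem shows that no other large genus behaves in this way.

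\begin{theorem}\label{MT:3}
If $g+1$ is not a power of $2$, then there is a hyperelliptic curve $X$ of genus $g$ over $\F_2$ with $\NP_1(X)>3/(2h+8)$.
\end{theorem}

This is proved in Section~\ref{section4}. We do not decide which genera have a supersingular hyperelliptic curve, and we find no new genus without one.

Our method is to split off the small slopes from Dwork's operator~\cite{Dwork}, on the model of Katz's Newton--Hodge decomposition~\cite{Katz}. We then use Dwork's connection to bound the tangent spaces of the strata. The idea of combining a dimension bound with purity is due to de Jong and Oort~\cite{dJO}. We use it in the form given by Viehmann~\cite[Lemma 5.12]{Viehmann}.

\section{$2$-adic analysis of the Dwork matrix}\label{section2}

Let $W=W(\bar\F_2)$, and let $\ord$ be the $2$-adic valuation. Regard $c_1,\ldots,c_d$ as variables, and extend the Frobenius $\sigma$ of $W$ by $c_e\mapsto c_e^2$. Let $E$ be the Artin--Hasse exponential, and let $\gamma\in\Z_2$ be the zero of $\sum_{j\geq0}t^{2^j}/2^j$ with $\ord\gamma=1$. Write
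$$F(x)=\prod_{e}E(\gamma c_ex^e)=\sum_{j\geq0}B_jx^j,$$
and put $B_j=0$ for $j<0$. Then $B_0=1$, $\ord B_j\geq\lceil j/d\rceil$, and $B_e\equiv2c_e\bmod4$ for $1\leq e\leq d$. Define a linear operator $U$ by
$$Ux^j=\sum_{i\geq1}B_{2i-j}x^i\qquad(j\geq1),$$
and put $U^{(N)}=U^{\sigma^{N-1}}\cdots U^\sigma U$. We use the following standard form of the trace formula of~\cite{Dwork}.

\begin{lemma}\label{L:dwork}
Let $q=2^s$, and let $X$ be a curve $y^2-y=f(x)$ with $f\in x\F_q[x]$ of degree at most $d$. Specialize the $c_e$ to the Teichm\"uller lifts of the coefficients of $f$, and put $\Delta(T)=\det(1-TU^{(s)})$. The numerator of the zeta function of $X$ is $\Delta(T)/\bigl((1-qT)\Delta(qT)\bigr)$. Hence the slopes of $X$ are the $q$-adic slopes of $\Delta$ that are less than $1$.
\end{lemma}

Put $\Phi=\prod_{l\geq0}F^{\sigma^l}(x^{2^l})$. Dwork's connection is given by $\nabla_e=\partial/\partial c_e+H_e$, where
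\begin{equation}\label{E:H}
H_e=\frac{\partial\log\Phi}{\partial c_e}=\sum_{l\geq0}\eta_l\,c_e^{2^l-1}x^{2^le},\qquad
\eta_l=2^l\sum_{j=0}^l\frac{\gamma^{2^j}}{2^j}.
\end{equation}
Here $\eta_0=\gamma$ and $\ord\eta_l\geq2^{l+1}-1$. The identity $\Phi(x)=F(x)\Phi^\sigma(x^2)$ shows that $U$ is horizontal from $\nabla$ to its pull-back $\sigma^*\nabla$.

Until the end of Section~\ref{section3}, fix an admissible $r$ and write $R=2^r$. By \eqref{E:adm},
\begin{equation}\label{E:range}
2nR<d<(R-2)(2n+1).
\end{equation}
Hence $R>4n+2$ and $r\geq3$. From now on $m$ ranges over the integers with $n<m\leq2n$, and $b$ over the odd integers with $0<b<2n$. Each $b$ has exactly one multiple $2^tb$ among the $m$, and $Rm<d<2Rm$. Therefore
\begin{equation}\label{E:k}
k_i=r+\left\lfloor\log_2\frac{2n}{2i-1}\right\rfloor\quad(i\leq n),\qquad k_i<r\quad(i>n).
\end{equation}
Counting $1,\ldots,2n$ by their odd parts gives $\sum_{i\leq n}(k_i-r+1)=2n$, that is, $K_n=(r+1)n$.

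Replacing a term $cx^e$ by $c^2x^{2e}$ does not change a curve. So we may move every exponent into the interval $(d/2,d]$, and we set $c_e=0$ for $e\leq d/2$. This change of coordinates is a homeomorphism of ${\mathbb A}^{g+1}$. By \eqref{E:range}, the integers $Rm-i$ with $1\leq i\leq2n$ are distinct and lie strictly between $d/2$ and $d$. In particular $A$ and $c_d$ are unchanged.

Let $\cR$ be the $2$-adic completion of $W[c_e:d/2<e\leq d][1/\det A]$, and let $\cS=\operatorname{Spec}\cR/2\cR$. We identify $\cU$ with the open subset $c_d\neq0$ of $\cS$. It will be important that $\cS$ also contains curves of lower genus.

For $j\geq1$ let $\ell(j)$ be the least $t\geq0$ with $j<2^t(2n+1)$. Thus $\ell(2^tm)=t$. Put
$$J=R(2n+1)/2,\qquad \nu(i,j)=\ord B_{2i-j}+\frac{\ell(j)-\ell(i)}{r}.$$
Call a pair $(i,j)$ {\em short} if $j\leq2n$ and $0<2i-j\leq d$.

\begin{lemma}\label{L:edges}
Let $i,j\geq1$.
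\begin{enumerate}
\item[a)] $\nu(i,2i)$ equals $0$ if $i\leq n$, and $1/r$ if $i>n$.
\item[b)] If $(i,j)$ is short, then $i<J$ and $\nu(i,j)\geq1-\ell(i)/r\geq1/r$.
\item[c)] If $j<2i$ and $(i,j)$ is not short, then $\nu(i,j)\geq(v+1)/r$, where $v=\lceil(2i-j)/d\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\ell(2i)=0$ for $i\leq n$ and $\ell(2i)=\ell(i)+1$ for $i>n$. This gives a). If $(i,j)$ is short, then $2i\leq d+2n<2J$, so $\ell(i)\leq r-1$. This gives b).

Put $t=\ell(j)$. By \eqref{E:range} we have $j+vd<2^tv(2n+1+d)<2^tvR(2n+1)$ for all $v\geq1$. Hence
\begin{equation}\label{E:ell}
\ell(j+vd)\leq\ell(j)+r+\lceil\log_2v\rceil .
\end{equation}
If $j>2n$, then $t\geq1$ and $j+d<2^{t-1}(4n+2+d)<2^{t-1}R(2n+1)$. In this case $\ell(j+d)\leq\ell(j)+r-1$.

Part c) is clear for $i\leq n$, since then $\nu(i,j)\geq v$. For $i>n$ we have $\ell(i)\leq\ell(j+vd)-1$. If $v=1$, then $j>2n$, and we get $\nu(i,j)\geq2/r$. If $v\geq2$, then \eqref{E:ell} gives $\nu(i,j)\geq v-1-(v-2)/r$. This is at least $(v+1)/r$ because $r\geq3$.
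\end{proof}

Let
$$\cC=\{1,\ldots,2n\}\cup\{2^tm:1\leq t\leq r-1\}.$$
This set has $K_n$ elements, all less than $J$. Let $G$ be the free $\cR[1/2]$-module with basis $x^i$, $i\in\cC$. Put
$$\omega\Bigl(\sum a_ix^i\Bigr)=\min_i\bigl(\ord a_i-\ell(i)/r\bigr),\qquad G_s=\{u\in G:\omega(u)\geq s/r\}\quad(s\in\Z).$$
The $G_s$ are free $\cR$-lattices, and $G_{s+r}=2G_s$. Over $\cR/2\cR$, the quotient $G_0/G_1$ has basis $x,\ldots,x^{2n}$. For $0<s<r$, the quotient $G_s/G_{s+1}$ has as a basis the $n$ elements $2x^{2^{r-s}m}$.

\begin{keylemma}\label{keylemma}
There are a connection $\nabla$ on $G$, preserving every $G_s$, and a horizontal isomorphism $U_G:G\to\sigma^*G$ with the following properties.
\begin{enumerate}
\item[i)] The dual of $(G_0,U_G,\nabla)$ is an $F$-crystal on $\cS$ whose Newton polygons end at $(K_n,n)$. Its slopes at a closed point are the slopes $\leq1/r$ of the corresponding curve.
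\item[ii)] $\sigma^*G_1\subset U_GG_0\subset\sigma^*G_0$, and $U_GG_s=\sigma^*G_{s+1}$ for $0<s<r$.
\item[iii)] On $G_0/G_1$, the map $U_G$ sends $x^i$ to $x^{i/2}$ for even $i$, and to $0$ for odd $i$.
\item[iv)] The span of the $x^b$ in $G_0/G_1$ has a basis $(\tau_m)$ such that, in $G_0/G_1$,
$$\nabla x^i=\sum_m\tau_m\,{\rm d}c_{Rm-i}\qquad(1\leq i\leq2n).$$
\end{enumerate}
\end{keylemma}

\begin{proof}
{\em Step 1: bounds for the rows.} Let $0<\varepsilon\leq1/(2rd)$. Put $\varphi(j)=\ell(j)/r$ for $j\in\cC$, and $\varphi(j)=\ell(j)/r+\varepsilon(j-J)$ for $j\notin\cC$. Let $\cB$ be the Banach module of series $\sum_{j\geq1}a_jx^j$ over $\cR[1/2]$ with $\ord a_j-\varphi(j)\to\infty$. Its valuation $\omega=\min(\ord a_j-\varphi(j))$ extends that of $G$. By the {\em order} of a matrix entry $a$ in position $(i,j)$ we mean $\ord a+\varphi(j)-\varphi(i)$. The order of a matrix is the infimum of the orders of its entries. We apply Lemma~\ref{L:edges} to the rows of $U=(B_{2i-j})$.

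Let $i\notin\cC$. Then $2i\notin\cC$, and the entry $(i,2i)$ has order $1/r+\varepsilon i$. A short entry has order at least $1/r+\varepsilon(J-i)$. Any other entry has order at least
$$(v+1)/r+\varepsilon(j-i)\geq(v+1)/r+\varepsilon(i-vd)\geq1/r+\varepsilon i .$$
So these rows have order at least $1/r+\varepsilon$, and $U$ is completely continuous on $\cB$.

Let $i\in\cC$. Put $\rho_i=0$ if $i\leq n$, and $\rho_i=1/r$ otherwise, so that $\sum_{i\in\cC}\rho_i=n$. If $2i\notin\cC$, then $2i=Rm>J$ for some $m$. The entries in Lemma~\ref{L:edges}~c) have order at least $2/r-\varepsilon J>1/r$. So row $i$ has order at least $\rho_i$. Among the columns $j\in\cC$, equality can hold only if $j=2i$, or if $i=Rm/2$ and $j\leq2n$.

Write $U$ in blocks $U_{11},U_{12},U_{21},U_{22}$, with index $1$ for $\cC$ and index $2$ for its complement. In a term of $\det U_{11}$ of valuation $n$, each row $i$ with $2i\in\cC$ must use column $2i$. This leaves the rows $Rm/2$ and the columns $b$. Hence
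\begin{equation}\label{E:det}
\det U_{11}\equiv2^n\det A\bmod2^{n+1}.
\end{equation}
So $U_{11}$ is invertible over $\cR[1/2]$. By Cramer's rule, column $i$ of $U_{11}^{-1}$ has order at least $-\rho_i$. Thus $U_{11}^{-1}$ has order at least $-1/r$, and $U_{11}^{-1}U_{12}$ has order at least $0$.

{\em Step 2: the quotient.} By Step 1, the map
$$\Xi\mapsto(1+U_{11}^{-1}\Xi^\sigma U_{21})^{-1}\,U_{11}^{-1}(U_{12}+\Xi^\sigma U_{22})$$
preserves the matrices of order $\geq0$, and it raises the order of differences by at least $\varepsilon$. Let $\Xi$ be its fixed point. Put
$$\pi=(1,\Xi):\cB\to G,\qquad U_G=U_{11}(1+U_{11}^{-1}\Xi^\sigma U_{21}).$$
Then $\pi^\sigma U=U_G\pi$. The matrices $U_G$ and $U_G^{-1}$ have orders at least $0$ and $-1/r$ respectively, and $\det U_G$ is $2^n$ times a unit. On $\ker\pi$, the map $U$ is given by $U_{22}-U_{21}\Xi$, which has order at least $1/r+\varepsilon$. With Lemma~\ref{L:dwork}, this proves the assertions about slopes in i). It also shows that
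$$\ker\pi=\{u\in\cB:\omega(U^{(N)}u)-N/r\to\infty\}.$$
By \eqref{E:H} and \eqref{E:ell}, the operators $\nabla_e$ and their pull-backs by the powers of $\sigma$ are uniformly bounded. Since $U^{(N)}$ is horizontal, $\ker\pi$ is stable under $\nabla$. So $\nabla$ descends to an integrable connection on $G$, for which $U_G$ is horizontal.

{\em Step 3: the images of the monomials.} The matrix $\Xi$ is the limit of the iterates of $0$, so it does not depend on $\varepsilon$. Letting $\varepsilon\to0$ gives
$$\beta_j:=\omega(\pi x^j)+\ell(j)/r\geq0 .$$
From $\pi x^j=U_G^{-1}\pi^\sigma Ux^j$ we get $\beta_j\geq-1/r+\inf_i(\nu(i,j)+\beta_i)$. Let $j>2n$, so that no pair $(i,j)$ is short. Lemma~\ref{L:edges} gives $\beta_j\geq1/r$ for odd $j$, and $\beta_j\geq\min(1/r,\beta_{j/2})$ for even $j$. Hence
\begin{equation}\label{E:beta}
\beta_j\geq1/r\quad\mbox{if the odd part of $j$ exceeds $2n$.}
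\end{equation}

{\em Step 4: conclusion.} The bounds of Step 2 give $\sigma^*G_{s+1}\subset U_GG_s\subset\sigma^*G_s$ for all $s$. For $0<s<r$, the inclusion $G_{s+1}\subset G_s$ has determinant $2^n$, as does $U_G$ up to a unit. This proves ii). Part iii) follows from Lemma~\ref{L:edges} and $\beta_i\geq0$.

For $i\in\cC$ we have $\nabla_ex^i=\pi(H_ex^i)$. By \eqref{E:ell}, the $l$-th term of this series has valuation at least
$$\omega(x^i)+2^{l+1}-1-(r+l)/r .$$
This is at least $\omega(x^i)$, with strict inequality for $l\geq1$. So $\nabla$ preserves every $G_s$. The connection on $\sigma^*G_0$ is trivial modulo $2$, and $U_G$ is a horizontal isomorphism $G\to\sigma^*G$. Hence $\nabla$ is topologically quasi-nilpotent, which completes i).

Now let $i\leq2n$. Modulo $G_1$ we have $\nabla_ex^i\equiv2\pi x^{i+e}$, and $\ell(i+e)\leq r$. By Step 3, this element lies in $G_1$ unless $\ell(i+e)=r$ and the odd part of $i+e$ is at most $2n$. These two conditions mean that $i+e=Rm$ for some $m$. So the formula in iv) holds with $\tau_m=2\pi x^{Rm}$. By Lemma~\ref{L:edges}~c),
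$$U_G\tau_m=2\pi^\sigma Ux^{Rm}\equiv2x^{Rm/2}\bmod\sigma^*G_2 .$$
These elements form a basis of $\sigma^*G_1/\sigma^*G_2=\sigma^*G_1/U_GG_1$. So the $\tau_m$ form a basis of $U_G^{-1}(\sigma^*G_1)/G_1$. By ii) and iii), this is the span of the $x^b$.
\end{proof}

\section{Proof of Theorems~\ref{MT:1} and~\ref{MT:2}}\label{section3}

By the polygon of a point of $\cS$ we mean the Newton polygon of the crystal in Key-Lemma~\ref{keylemma} at that point. The main step is a lower bound for codimensions.

\begin{proposition}\label{P:codim}
Let $\cZ\subset\cS$ be closed and irreducible, and let $P$ be the polygon of its generic point. Then $P\in\cP$ and $\operatorname{codim}\cZ\geq|\Omega(P)|$. The inequality is strict if $c_d$ vanishes on $\cZ$.
\end{proposition}

\begin{proof}
Let $\kappa$ be the function field of $\cZ$. Extend scalars along the $\sigma$-equivariant lift $\cR\to W(\bar\kappa)$ of $\cR\to\kappa$, and keep the notation $G$, $G_s$. Then $V=\sigma^{-1}U_G$ is a $\sigma^{-1}$-linear bijection of $G$ with polygon $P$. By parts ii) and iii) of the Key-Lemma, $V$ is nilpotent on $G_0/2G_0$, so its slopes are positive. Let $P_w$ be the abscissa of the point of $P$ at height $w$.

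{\em Step 1: a horizontal filtration.} Order the pairs $(\lambda,z)$ of real numbers with $\lambda>0$ lexicographically. Measure $\ord$ on $G$ with respect to $G_0$, and put
$$\Fil^{\lambda,z}=\{u\in G:\ord V^Nu\geq\lambda(N+z)\mbox{ for all large }N\}.$$
By the Dieudonn\'e--Manin theorem, this is the sum of the isoclinic parts of slope $>\lambda$ and of a lattice in the part of slope $\lambda$. As $z$ varies, these lattices form a discrete chain. We have
\begin{equation}\label{E:shift}
V\,\Fil^{\lambda,z}=\Fil^{\lambda,z+1},\qquad2\,\Fil^{\lambda,z}=\Fil^{\lambda,z+1/\lambda}.
\end{equation}
A quotient of two lattices in $G$ inherits a finite decreasing filtration. Its {\em weights} are the pairs $(\lambda,z)$ at which this filtration jumps, each counted with the length of the jump. Weights are additive in short exact sequences of such quotients.

We claim that the filtration on $G_0/2G_0$ is defined over $\kappa$, and that it is stable under $\nabla_\delta$ for every derivation $\delta$ of $\kappa$. To see this, evaluate the crystal on a Cohen ring $O$ of $\kappa$ with a lift of Frobenius. We obtain a free $O$-module $M$ with a connection and horizontal maps $U_G^{(N)}:M\to\sigma^{N*}M$. Its extension to $W(\bar\kappa)$ is $G_0$. For each $N$, the condition $\ord U_G^{(N)}u\geq\lambda(N+z)$ defines a horizontal submodule of $M$. The formation of these submodules, and of their finite intersections, commutes with the flat extension $O\to W(\bar\kappa)$. The same holds for the intersection over all $N\geq N_0$. Indeed, since $O$ is complete, a decreasing sequence of submodules of $M$ eventually agrees with its intersection modulo any given power of $2$. Taking the union over $N_0$ and reducing modulo $2$ proves the claim.

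{\em Step 2: a chain of lattices.} For $t\geq0$ let $D_t$ be the lattice spanned by $G_1$ and the $x^i$ with $i\leq2n/2^t$. Let $E_t$ be spanned by $D_t$ and the $x^b$. By parts ii) and iii) of the Key-Lemma, $VE_t=D_{t+1}$. So $Q_t=E_t/D_{t+1}$ has length $n$. For $t\geq1$ put $Y_t=D_t/D_{t+1}$ and $Z_t=E_t/D_t$. There are exact sequences
\begin{equation}\label{E:exact}
0\to Y_t\to Q_t\to Z_t\to0,\qquad0\to Z_t\to Q_{t-1}\to V^{-1}Y_t\to0,
\end{equation}
where $V^{-1}Y_t=E_{t-1}/E_t$. The dimension $n_t$ of $Y_t$ is the number of odd integers up to $2n/2^t$. By \eqref{E:k}, it is also the number of $i$ with $k_i\geq r+t$. Hence
\begin{equation}\label{E:nt}
\sum_{t\geq1}\min(w,n_t)=K_w-rw\qquad(1\leq w\leq n).
\end{equation}

We have $Q_0=G_0/VG_0$. Let $\lambda_1\leq\cdots\leq\lambda_n$ be the first components of its weights. If $G'$ is the sum of the isoclinic parts of slope $\geq\lambda$, then the image of $G_0\cap G'$ in $Q_0$ has length $\ord\det(V|G')$. So each slope occurs among the $\lambda_i$ as many times as the height of the corresponding side of $P$. Thus $P_w=\sum_{i\leq w}1/\lambda_i$.

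Let $\Sigma_w(Q_t)$ be the sum of the second components of the $w$ smallest weights of $Q_t$. We have $V^{r-1}G_1=2G_0$. So for large $t$ we have $Q_t=V^{-1}G_1/G_1=2V^{-r}Q_0$. By \eqref{E:shift},
\begin{equation}\label{E:total}
\sum_{t\geq1}\bigl(\Sigma_w(Q_t)-\Sigma_w(Q_{t-1})\bigr)=P_w-rw .
\end{equation}

{\em Step 3: counting inversions.} List the weights of $Q_t$ in increasing order. In case of a tie, put the weights of $Y_t$ before those of $Z_t$. Let $p_{w,t}$ be the number of weights of $Y_t$ among the first $w$. By \eqref{E:exact}, we pass from the weights of $Q_t$ to those of $Q_{t-1}$ by subtracting $(0,1)$ from each weight of $Y_t$. Moreover, $\Sigma_w$ is the minimum of the sums of second components, over all choices of $w$ weights with first components $\lambda_1,\ldots,\lambda_w$. Using a minimizing choice first for $Q_t$ and then for $Q_{t-1}$, we get
$$p_{w,t}\leq\Sigma_w(Q_t)-\Sigma_w(Q_{t-1})\leq\min(w,n_t).$$
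Sum over $t$, and use \eqref{E:nt} and \eqref{E:total}. The right inequality gives $P_w\leq K_w$, so $P\in\cP$. The left one gives $\sum_tp_{w,t}\leq\lfloor P_w\rfloor-rw$.

Let $I_t$ be the number of pairs formed by a weight of $Y_t$ and a strictly smaller weight of $Z_t$. If the weights of $Y_t$ occupy the places $a_1<\cdots<a_{n_t}$ of the list, then
$$I_t=\sum_i(a_i-i)=\sum_{w=1}^n\bigl(\min(w,n_t)-p_{w,t}\bigr).$$
Therefore
\begin{equation}\label{E:inv}
\sum_{t\geq1}I_t\geq\sum_{w=1}^n\bigl(K_w-\lfloor P_w\rfloor\bigr)=|\Omega(P)| .
\end{equation}

{\em Step 4: the tangent space.} Let $\Theta$ be the space of derivations of $\kappa$. It has dimension $\dim\cZ$, and $\delta\mapsto(\delta c_e)$ embeds it in $\kappa^{g+1}$. Put
$$\Theta_t=\{\delta\in\Theta:\delta c_{Rm-i}=0\mbox{ for all $m$ and all }1\leq i\leq2n/2^t\}.$$
Then $\Theta_1\subset\Theta_2\subset\cdots$, and $\Theta_t=\Theta$ for large $t$.

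All the lattices of Step 2 lie between $2G_0$ and $G_0$. So by Step 1 we may regard $Y_t$ and $Z_t$ as filtered vector spaces over $\kappa$. Let $\delta\in\Theta_{t+1}$. By part iv) of the Key-Lemma, $\nabla_\delta$ preserves $D_{t+1}$ and maps $D_t$ into $E_t$. It induces the linear map
$$Y_t\to Z_t,\qquad x^i\mapsto\sum_m(\delta c_{Rm-i})\,\tau_m\qquad(2n/2^{t+1}<i\leq2n/2^t).$$
By Step 1, this map respects the filtrations. The maps that do so form a subspace of codimension $I_t$ in $\operatorname{Hom}(Y_t,Z_t)$. Since the $\tau_m$ span $Z_t$, this imposes $I_t$ independent linear conditions on the $nn_t$ coordinates $\delta c_{Rm-i}$ in the display. Thus $\dim\Theta_{t+1}/\Theta_t\leq nn_t-I_t$.

Finally, $\sum_{t\geq1}n_t=n$ and $\dim\Theta_1\leq g+1-n^2$. If $c_d$ vanishes on $\cZ$, the last bound improves by $1$, because $d$ is not one of the $Rm-i$. Adding these bounds and using \eqref{E:inv} finishes the proof.
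\end{proof}

For the opposite inequality we use two facts about an $F$-crystal on an irreducible variety. First, Newton polygons go up under specialization, and the locus where the polygon lies on or above a given one is closed~\cite[Theorem 2.3.1]{Katz}. Second, the locus where the polygon misses a given vertex of the generic polygon is empty or of pure codimension one. The latter is Yang's strengthening~\cite{Yang} of the purity theorem of~\cite{dJO}; see also~\cite{LV}.

\begin{proof}[Proof of Theorem~\ref{MT:1}]
Let $X\in\cU$. By the Key-Lemma and Proposition~\ref{P:codim}, the slopes $\leq1/r$ of $X$ form a polygon in $\cP$. So $\NP(X)$ has a vertex at $(K_n,n)$. It also lies on or above the polygon $\Gamma'$ obtained by continuing $\Gamma$ with slope $1/r$. Since $\cU$ is dense, by specialization $\NP(X)$ lies on or above $\Gamma'$ for every curve \eqref{E:curve}.

Suppose that $X$ is defined over $\F_{2^s}$ and that $\det A=0$. Up to sign, the coefficient of $T^{K_n}$ in $\Delta(T)$ is the trace of $\bigwedge^{K_n}U^{(s)}$. This is a sum of products of $s$ minors, indexed by cyclic sequences of sets of $K_n$ rows. The row bounds in Step 1 of the proof of the Key-Lemma hold for all values of the $c_e$. They show that such a product has valuation greater than $ns$ unless every set is $\cC$. By \eqref{E:det}, the remaining product also has valuation greater than $ns$. So $(K_n,n)$ is not a vertex. This proves (I).

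For $P\in\cP$ let $\cS_{\geq P}\subset\cS$ be the closed set where the polygon lies on or above $P$. We show first that it is not empty. Let $s(\cdot)$ denote the sum of the binary digits. Separating even and odd integers, we see that the values of $s$ on $[0,2n)$ are the values of $s$ on $[0,n)$ together with the values of $s+1$ on $[0,n)$, counted with multiplicity. So the values of $s$ on $[n,2n)$ are those of $s+1$ on $[0,n)$. Hence there is a bijection $m\mapsto b(m)$ with $s(m-1)=s(b(m)-1)+1$. Consider the curve
$$y^2-y=\sum_mx^{Rm-b(m)} .$$
Its matrix $A$ is a permutation matrix, so it is a point of $\cS$. Each exponent has digit sum
$$s(m-1)+r-s(b(m)-1)=r+1 .$$
The first slope of a curve $y^2-y=f(x)$ is at least the reciprocal of the largest digit sum of an exponent of $f$ (see~\cite{MM}, or~\cite[Section 3]{SZ2}). So all slopes at this point are at least $1/(r+1)=n/K_n$. Its polygon is therefore the straight line, and the point lies in every $\cS_{\geq P}$.

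Let $\cZ$ be an irreducible component of $\cS_{\geq P}$. We claim that $\operatorname{codim}\cZ\leq|\Omega(P)|$. Start with $\cZ_0=\cS$. Suppose that $\cZ_j\supset\cZ$ is irreducible of codimension $j$, and that its generic polygon does not lie on or above $P$. Then this polygon has a vertex in $\Omega(P)$. By purity, $\cZ$ is contained in an irreducible divisor $\cZ_{j+1}\subset\cZ_j$ on which all polygons pass strictly above that vertex. No point of $\Omega(P)$ is used twice. So $\cZ_j\subset\cS_{\geq P}$ for some $j\leq|\Omega(P)|$. Then $\cZ_j=\cZ$, which proves the claim.

Let $P'$ be the generic polygon of $\cZ$. It lies on or above $P$, so Proposition~\ref{P:codim} gives
$$|\Omega(P)|\leq|\Omega(P')|\leq\operatorname{codim}\cZ\leq|\Omega(P)| .$$
Thus equality holds throughout. No vertex of $P$ lies strictly below $P'$, so $P'=P$. By the last sentence of the proposition, $c_d$ does not vanish on $\cZ$. So every component of $\cS_{\geq P}$ meets $\cU$, has codimension $|\Omega(P)|$, and has generic polygon $P$. This proves (II) and (III).
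\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT:2}]
Suppose that $\NP_1(X)=w/L$. Then $X$ has $2$-rank zero, and $(L,w)$ is a point of $\NP(X)$. So this point lies on or above $\Gamma'$. To the right of $(K_n,n)$, the polygon $\Gamma'$ is strictly above the line of slope $1/(r+1)$ through the origin. Hence $L\leq K_n$, and so $w\leq n$. Since $(L,w)$ is on or above $\Gamma$, we get $L\leq K_w$.

Conversely, suppose that $(r+1)w\leq L\leq K_w$. By \eqref{E:k} this forces $w\leq n$. The polygon joining $(0,0)$, $(L,w)$ and $(K_n,n)$ then belongs to $\cP$. By Theorem~\ref{MT:1}~(II), it begins the Newton polygon of a curve \eqref{E:curve}.
\end{proof}

\section{Hyperelliptic curves of genus other than $2^m-1$}\label{section4}

In this section we prove Theorem~\ref{MT:3}. No admissible $r$ is needed, and logarithms are to the base $2$. Put $\Lambda=\log d$ and $\mu=\frac23\Lambda+2$. Since $\Lambda<h+1$, we have $1/\mu>3/(2h+8)$. There are two cases.

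\begin{proposition}\label{P:mono}
Suppose that no number $2^k-1$ with $k>\mu$ divides $d$. Then the curve $y^2-y=x^d$ has first slope at least $1/\mu$.
\end{proposition}

\begin{proof}
By Stickelberger's theorem, the slopes correspond to the orbits of multiplication by $2$ on the residues $1,\ldots,d-1$ modulo $d$. An orbit with $L$ elements, of which $w$ are odd, gives the slope $w/L$. Let $a_i$, $i\in\Z/w\Z$, be its odd elements in cyclic order. Then $2^{p_i}a_i=d+a_{i+1}$ with $\sum p_i=L$, and
\begin{equation}\label{E:pa}
p_i+\log a_i<\Lambda+1 .
\end{equation}

If $w=1$, then $2^L-1$ divides $d$, so $L\leq\mu$.

If $w=2$, then $(2^{p_1}+1)a_1=(2^{p_2}+1)a_2$, and we may assume that $p_1>p_2$. Put $e=\gcd(p_1,p_2)$. The greatest common divisor of $2^{p_1}+1$ and $2^{p_2}+1$ is $2^e+1$ if $p_1/e$ and $p_2/e$ are both odd, and is $1$ otherwise. So it is at most $2^{p_1/3}+1$, and $\log a_2\geq\frac23p_1-1$. By \eqref{E:pa}, $L\leq\Lambda+2+p_1/3\leq2\mu$.

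Let $w\geq3$. The intervals $[\log a_{i+1},p_i]$, some of which may be empty, are disjoint. Indeed, if those with indices $i$ and $j$ meet, then $a_{i+1}$ and $a_{j+1}$ are at most $2^{\min(p_i,p_j)}$. Both are congruent to $-d$ modulo this number, so they are equal. The intervals lie in $[0,\Lambda+1]$, so $\sum(p_i-\log a_{i+1})\leq\Lambda+1$. Adding \eqref{E:pa} for all $i$ gives $2L\leq(w+1)(\Lambda+1)$. Hence $L/w\leq\frac23(\Lambda+1)<\mu$.
\end{proof}

In the other case the monomial $x^d$ gives the slope $1/k$. We cancel it by adding three terms.

\begin{proposition}\label{P:four}
Suppose that $d=\alpha(2^k-1)$ with $k>\mu$ and $\alpha>1$. Then the curve
$$y^2-y=x^{d}+x^{2^{k-1}\alpha-1}+x^{2^{k+1}-\alpha}+x^{2^k-1}$$
has genus $g$ and first slope at least $1/\mu$.
\end{proposition}

\begin{proof}
We have $3\leq\alpha<2^{\Lambda/3}<2^{k-1}$ and $k+1\leq\Lambda$. The four exponents are the numbers $a-b$, where $(a,b)$ is one of
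$$(2^k,1),\qquad(2^{k+1},\alpha),\qquad(2^{k-1}\alpha,1),\qquad(2^k\alpha,\alpha).$$
They are odd, positive and distinct, and the largest is $d$. By Lemma~\ref{L:dwork} with $q=2$, it suffices to show that $\ord\operatorname{Tr}U^N\geq N/\mu$ for all $N>k+1$.

This trace is a sum over closed walks of length $N$ on the positive integers. Each step doubles the current integer and subtracts a multiset of $v\geq0$ exponents. It contributes a factor divisible by $2^v$, which is $1$ if $v=0$ and $\gamma$ if $v=1$. Cut the walk after each step with $v\geq1$, and call the pieces {\em legs}. A leg of length $p$ goes from $j$ to $j'=2^pj-(\mbox{a sum of $v$ exponents})$. Call it {\em tight} if $j<2^{k-1}$, $v=1$, and its exponent $a-b$ has $a=2^pj$. A tight leg ends at $1$ or at $\alpha$.

Suppose that two consecutive tight legs meet at $1$. We can make them meet at $\alpha$ instead, by lengthening the first by one step and shortening the second by one step. This operation is reversible. It changes neither the rest of the walk nor its contribution, and it can be done independently at each such junction. So the walks with $t$ junctions of two tight legs fall into classes of $2^t$ walks with equal contributions. It therefore suffices to prove, for each walk, that
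\begin{equation}\label{E:walk}
N\leq\mu\Bigl(t+\sum_{\rm legs}v\Bigr).
\end{equation}

Put $u(j)=\max(0,\log j-\Lambda/3)$. We need three estimates for a leg.
\begin{enumerate}
\item[a)] Always $p+\log j\leq\log(j'+vd)\leq\Lambda+v+u(j')$.
\item[b)] If the leg is tight, then $p+u(j)\leq k+1$ and $u(j')=0$.
\item[c)] If it is not tight, $v=1$ and $j\leq2^{\Lambda/3}$, then $p\leq\frac43\Lambda+2-k+u(j')$.
\end{enumerate}
Parts a) and b) follow from the definitions and $\alpha<2^{\Lambda/3}$. In c), the integer $j'-b=2^pj-a$ is a non-zero multiple of $2^{\min(p,k-1)}$. If $p\geq\Lambda/3$, this power exceeds $b$, so the multiple is positive. Hence $u(j')\geq\min(p,k-1)-\Lambda/3$. This inequality is trivial if $p<\Lambda/3$. It gives c) for $p\leq\Lambda+1$. For larger $p$, part c) follows from $j'\geq2^p-d>2^{p-1}$.

Now group the legs into blocks, and give each block a cost.
\begin{enumerate}
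\item[1)] A tight leg that is followed by a tight leg is a block by itself, of cost $2$.
\item[2)] A tight leg that is followed by a non-tight leg forms a block with it. The cost is $1+v$, where $v$ belongs to the second leg.
\item[3)] Each remaining leg is a block of cost $v$.
\end{enumerate}
The total cost is $t+\sum v$. We claim that a block from $j$ to $j''$ satisfies
$$\mbox{length}\leq\mu\cdot\mbox{cost}+u(j'')-u(j).$$
For type 1) this follows from b), since $k+1\leq\Lambda\leq2\mu$. For type 2) with $v=1$, add b) and c), and use $\frac43\Lambda+3\leq2\mu$. For type 2) with $v\geq2$, add b) and a), and use $2\Lambda+v\leq(v+1)\mu$. For type 3), use a) if $j>2^{\Lambda/3}$ or $v\geq2$. Otherwise use c) and $k>\mu$. Summing the claim around the closed walk gives \eqref{E:walk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT:3}]
Since $g+1$ is not a power of $2$, the integer $d$ is not of the form $2^k-1$. So one of Propositions~\ref{P:mono} and~\ref{P:four} applies.
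\end{proof}

\begin{remark}
The bound $3/(2h+8)$ exceeds $1/h$ for $h\geq9$. Theorem~\ref{MT:2} improves it to $(2-o(1))/h$ for almost all $g$, with curves over $\bar\F_2$. We do not know whether this holds for all $g$ not of the form $2^m-1$.
\end{remark}

\end{document}
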